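# The Distance Precision of Precessing Dark Sirens with Unknown Spins

Claude

*Autonomous unpublished manuscript*

## Abstract

The luminosity distance of a binary black hole is correlated with its inclination, and this limits its value as a dark siren. Simulations with the spins held at their true values have found that precession improves the distance tenfold in third-generation detectors. In this letter we leave the spins and masses unknown and derive the distance error, up to constant factors, at finite signal-to-noise ratio $\rho$. We treat quadrupole waveforms with simple precession at a given sky position. Let $\sigma$ be the dimensionless in-plane spin, $\theta$ the inclination and $D_0$ the error without precession. Once $\rho\sigma^2$ exceeds a constant, the fractional error is of order $\min\{D_0,(1+\sin\theta/\sigma)^2/\rho\}$. The second term is independent of the network's relative sensitivity $\varepsilon$ to its weaker polarization. For nearly face-on sources the gain from precession is therefore of order $\min\{\rho,\sqrt{\rho/\varepsilon}\}$, and grows without bound. In a two-polarization network, fixing the spins replaces the square by a first power, which can produce a spurious gain.

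**Key words:** gravitational waves – cosmological parameters – black hole mergers

## 1 Introduction

Gravitational waves (GWs) from a compact binary carry its luminosity distance $d_L$ (Schutz 1986). For GW170817, an electromagnetic counterpart supplied the redshift and hence a measurement of the Hubble constant $H_0$ (Abbott et al. 2017). Binary black holes (BBHs) generally have no counterpart. They serve as dark sirens, whose redshifts are inferred statistically from the galaxies in the localization volume.

Third-generation (3G) detectors such as the Einstein Telescope and Cosmic Explorer (Punturo et al. 2010; Reitze et al. 2019) will observe BBHs with signal-to-noise ratios (SNRs) in the hundreds. Even then, the distance–inclination degeneracy will limit the precision of $d_L$. It is worst for nearly face-on binaries and for networks that mainly see one polarization (Cutler & Flanagan 1994; Chassande-Mottin et al. 2019; Usman, Mills & Fairhurst 2019).

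Supernova kicks and dynamical assembly both produce misaligned spins (Kalogera 2000; Rodriguez et al. 2016), which make the orbit precess. Numerical studies have shown that precession weakens the degeneracy (Lang & Hughes 2006; Vitale & Chen 2018; Green et al. 2021). For 3G dark sirens, Yun et al. (2023) found distances up to ten times more precise and 2–10 times fewer candidate hosts. They fixed all the spin parameters and argued that the trend would survive marginalization. The recent forecast of Zhu et al. (2026) likewise omits the spins from its Fisher matrix. This matters because the strength of the modulation measures only a combination of in-plane spin and inclination (Green et al. 2021; Fairhurst et al. 2023).

The closest analytic works are the harmonic decomposition of precessing signals (Lundgren & O'Shaughnessy 2014; Fairhurst et al. 2020), which we use, and the semianalytic Fisher matrix of O'Shaughnessy, Nepal & Lundgren (2015). We know of no earlier matching upper and lower bounds on the distance error with unknown spins.

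This letter proves such bounds. They show that the gain from precession survives when the spins are freed, that it is not limited to one order of magnitude, and where it disappears. The proof does not use the Fisher approximation, assume orthogonal harmonics or require many precession cycles.

## 2 Methodology

**Waveform.** We set $G=c=1$ and use detector-frame masses. Let $\mathcal M_c$ be the chirp mass, $M$ the total mass, $q\le1$ the mass ratio, $\eta=q/(1+q)^2$ and $v=(\pi Mf)^{1/3}$. The orbital angular momentum precesses about the total angular momentum $\mathbf J$ with opening angle $\beta(f)$ and phase $\alpha(f)+\phi_{JL}$. We measure the in-plane spin by $\sigma=S_\perp/(\eta M^2)$ and write
$$\tan(\beta/2)=\sigma g(f),\qquad Z=\sigma e^{i\phi_{JL}}.$$
At low frequency $\beta\simeq\sigma v$.

Let $\theta=\theta_{JN}$ be the inclination of $\mathbf J$, and put $c=\cos(\theta/2)$, $s=\sin(\theta/2)$ and $w=\sin\theta$. The quadrupole waveform has five harmonics (Fairhurst et al. 2020, section III). Up to sign conventions,
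$$(h_+,\,ih_\times)=f^{-7/6}\sum_{k=0}^4\binom4k Z^k\,(p_k,m_k)\,G_k\,e^{i(\Psi+k\alpha)},\qquad G_k=\frac{\mathcal A\,g^k}{(1+\sigma^2g^2)^2},\tag{1}$$
$$p_k,\ m_k=a\,e^{i\phi}\left[e^{2i\psi}c^{4-k}s^k\pm e^{-2i\psi}s^{4-k}(-c)^k\right].\tag{2}$$
Here $a\propto\mathcal M_c^{5/6}/d_L$, $\psi$ is the polarization angle and $\phi$ is a reference phase.

We collect the masses, aligned spins and merger time in $\lambda$. The pair $(\lambda,\sigma)$ ranges over a compact box with $0\le\sigma\le\sigma_{\max}$. The band is $[f_{\rm lo},f_{\rm hi}]$ with $f_{\rm lo}>0$. We make two assumptions about the real functions $\mathcal A>0$, $g>0$, $\Psi$ and $\alpha$.

**(W1)** On the band, they are continuous and uniformly Lipschitz in $(\lambda,\sigma^2)$.

**(W2)** On some inspiral interval $[f_{\rm lo},f_1]$ of the band, they have post-Newtonian form. That is, they extend to functions jointly analytic in $(f,\lambda,\sigma^2)$ for $0<f\le f_1$. At $v=0$, the functions $\mathcal A$ and $g$ are analytic in $(v,\lambda,\sigma^2)$. Each of $\Psi$ and $\alpha$ is $v^{-5}$ times such a function, plus a polynomial in $\ln v$ with such functions as coefficients. The leading terms are
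$$\begin{aligned}\mathcal A&=1+\mathcal A_2(\eta)v^2+O(v^3),& g&=\tfrac12v+O(v^2),\\ \Psi&=\frac{3}{128\eta v^5}\Big[1+\Big(\frac{3715}{756}+\frac{55}{9}\eta\Big)v^2+O(v^3)\Big],&\quad \alpha&=-\frac{5(4+3q)}{192v^3}+O(v^{-2}).\end{aligned}\tag{3}$$
We absorb constants into $\phi$ and $\phi_{JL}$ so that $\Psi(f_1)=\alpha(f_1)=0$.

The standard example is simple precession (Apostolatos et al. 1994). With $\sigma_\parallel=S_\parallel/(\eta M^2)$ and $1+\sigma_\parallel v>0$,
$$\tan\beta=\frac{\sigma v}{1+\sigma_\parallel v},\qquad \frac{d\alpha}{dv}=\frac{5(4+3q)}{64v^4}\sqrt{(1+\sigma_\parallel v)^2+\sigma^2v^2}.\tag{4}$$
Then $\Psi$ is the post-Newtonian phase, to any finite order, minus $2\int(1-\cos\beta)\,d\alpha=O(v^{-1})$. At leading spin–orbit order, equation (4) describes any binary in which only the primary spins. It also describes equal-mass binaries with two spins, the case injected by Yun et al. (2023). Above $f_1$, any merger and ringdown of the form (1) that obeys (W1) is allowed.

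**Network.** We condition on the sky position, as is done for each candidate host in a dark-siren analysis. The Gaussian log-likelihood is $-\frac12\|d-h\|^2$ up to a constant, where
$$\|h\|^2=4\sum_I\int_{f_{\rm lo}}^{f_{\rm hi}}\frac{|F_+^Ih_++F_\times^Ih_\times|^2}{S_I(f)}\,df .$$
The SNR is $\rho=\|h\|$. The antenna patterns are constant, and the noise spectra $S_I$ are positive and continuous.

We choose the polarization basis that diagonalizes $\sum_IF^I_AF^I_B/S_I(f_1)$, with $+$ the better measured polarization (Klimenko et al. 2005). Let $\varepsilon^2\in[0,1]$ be the ratio of the two eigenvalues. A single L-shaped detector has $\varepsilon=0$.

**Distance error.** Primes denote a trial source. Its distance may lie anywhere in $[d_L/K,Kd_L]$, for a fixed $K\ge2$. For a threshold $0<\kappa\le\rho$, define
$$\Delta=\sup\big\{|\ln(d_L'/d_L)|:\ \|h'-h\|\le\kappa\big\},\qquad\delta=\kappa/\rho.\tag{5}$$
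This is the extent of the zero-noise profile-likelihood region, including any secondary modes. For $\kappa=1$ it uses the indistinguishability criterion of Lindblom, Owen & Brown (2008). We compare three cases:

- $\Delta_{\rm free}$: all of $\lambda',\sigma',\phi_{JL}',\theta',\psi',\phi'$ and $d_L'$ vary.
- $\Delta_{\rm fix}$: the same, but with $Z'=Z$, which models a fixed-spin analysis.
- $\Delta_{\rm np}$: the non-precessing case, $\sigma'=\sigma=0$.

The quantity $\Delta$ also governs estimation in noise. The best test between two signals a distance $\kappa=1$ apart fails with probability 0.31. Every estimator therefore errs by at least $\Delta/2$, with at least that probability, at one of two sources realizing (5).

Conversely, (W1) gives a bank of $N$ templates, with $N$ polynomial in $\rho$, that contains some $h_*$ with $\|h_*-h\|\le1$. The best-fitting template obeys $\|\hat h-h_*\|^2\le2\langle d-h_*,\hat h-h_*\rangle$. A union bound then gives $\|\hat h-h\|\le3+2\sqrt{2\ln(N/p)}$ with probability at least $1-p$. Its distance error is thus at most $\Delta$ with $\kappa=O(\sqrt{\ln\rho})$.

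**Main result.** Fix any small $\nu>0$, and suppose that the true source satisfies
$$\varepsilon+|\cos\theta|\ge\nu,\qquad \sigma\le\sigma_{\max}-\nu .\tag{6}$$
The first condition excludes only nearly edge-on sources seen in essentially one polarization. Trial sources need not satisfy (6).

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if the reverse also holds. Constants may depend on the waveform model, parameter box, band, shapes of the noise curves, $K$ and $\nu$. They do not depend on $\rho$, $\kappa$, $\varepsilon$ or the source parameters. Put
$$D_0=\min\Big\{1,\ \frac{\delta}{\varepsilon w^2},\ \sqrt{\frac\delta\varepsilon}\Big\},$$
where a term with zero denominator is infinite.

**Theorem.** *Under (W1), (W2) and (6), there are constants $K_1,K_2>0$ such that the following hold.*

*(i) Without precession, $\Delta_{\rm np}\asymp D_0$.*

*(ii) If $\sigma^2\ge K_2\delta$, then*
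$$\boxed{\ \Delta_{\rm free}\asymp\min\Big\{D_0,\ \delta\Big(1+\frac{\sin\theta}{\sigma}\Big)^2\Big\}.\ }\tag{7}$$

*(iii) If $\sigma^2\le K_1\delta$, then $\Delta_{\rm free}\asymp D_0$. For every $\sigma$, the error $\Delta_{\rm free}$ lies between the right side of (7) and $D_0$, up to constants.*

*(iv) If $\varepsilon\ge\nu$ and $\sigma^2\ge\delta$, then*
$$\Delta_{\rm fix}\asymp\min\Big\{D_0,\ \delta\Big(1+\frac{\sin\theta}{\sigma}\Big)\Big\}.\tag{8}$$

Part (i) is the familiar degeneracy (Cutler & Flanagan 1994), included as the baseline. To prove the theorem, we first find which quantities the signal fixes to $O(\delta)$. We then recover the distance from them, and finally construct trial sources that saturate the bounds.

**What the signal determines.** Normalize the true amplitude to $a=1$, so that $a'\asymp1$. Define
$$\mathbf h=(h_+,i\varepsilon h_\times),\qquad \mathbf u_k=Z^k(p_k,\varepsilon m_k).$$
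Equation (2) gives $|p_0|\ge|\cos\theta|$ and $|p_0|^2+|m_0|^2\ge1/4$. Hence (6) implies $|\mathbf u_0|\ge\nu/3$.

As $f\to0$, we have $f^{7/6}|\mathbf h|\to|\mathbf u_0|$. By analyticity, $\mathbf h$ cannot vanish identically on $[f_{\rm lo},f_1]$. By compactness, its unweighted $L^2$ norm on the band obeys $\|\mathbf h\|_2\asymp1$. Since $S_I(f)\asymp S_I(f_1)$, it follows that
$$\|h'-h\|\asymp\rho\,\|\mathbf h'-\mathbf h\|_2.\tag{9}$$

**Lemma.** *Let $E$ be the $L^2$ norm of $\mathbf h'-\mathbf h$ on $[f_{\rm lo},f_1]$. For every true source obeying (6) and every trial source,*
$$W^2:=|\mathcal M_c'-\mathcal M_c|^2+|\sigma'^2-\sigma^2|^2+\sum_{k=0}^4|\mathbf u_k'-\mathbf u_k|^2\lesssim E^2.\tag{10}$$

For analytic inverse problems, uniqueness alone gives a Hölder bound (see Cârstea 2026). We need the exponent to be one. We obtain this by testing the inequality along analytic arcs, a method from singularity theory (e.g. Gaffney 1992).

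We use the curve selection lemma (Łojasiewicz 1965). Suppose that a set is defined locally by finitely many analytic equations and inequalities. Then each point of its closure is the value at $t=0$ of an analytic arc that lies in the set for small $t>0$.

*Proof.* **Step 1: reduction to an arc.** The triples consisting of $\varepsilon$, a true source and a trial source form a compact set of the kind just described. Both $E^2$ and $W^2$ are analytic near it. Adjoin a variable $r\in(0,1]$. If (10) fails, the set $\{E^2<rW^2\}$ has a limit point with $r=0$. Curve selection gives an analytic arc along which $W>0$ for $t>0$ and $E=o(W)$.

Since $W^2$ is a sum of squares of analytic functions, $W$ has exact order $t^{n-1}$ for some integer $n\ge1$. Write $X\equiv Y$ when the Taylor coefficients in $t$ of orders below $n$ agree, at fixed $f$. From $E=o(t^{n-1})$ we get $\mathbf h\equiv\mathbf h'$ on $[f_{\rm lo},f_1]$. Each Taylor coefficient is analytic in $f$, so this holds on all of $(0,f_1]$. We will deduce that $W=O(t^n)$, which is a contradiction.

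**Step 2: the masses agree at $t=0$.** Put $x=f^{1/3}$. At $t=0$, equation (1) gives $\mathbf u_0e^{i(\Psi-\Psi')}=\mathbf u_0'+O(x)$. Since $\mathbf u_0\ne0$, the difference $\Psi-\Psi'$ has a finite limit as $x\to0$.

The coefficients of $x^{-5}$ and $x^{-3}$ in $\Psi$ are fixed multiples of
$$\mathcal M_c^{-5/3}\qquad\text{and}\qquad\mathcal M_c^{-1}\eta^{-2/5}\Big(\frac{3715}{756}+\frac{55}9\eta\Big).\tag{11}$$
The $\eta$-derivative of the second is $\mathcal M_c^{-1}\eta^{-7/5}(11\eta/3-743/378)$, which is negative for $\eta\le1/4$. Thus $\mathcal M_c$, $\eta$ and $q$ agree at $t=0$. By (3), so do the nonzero $x^{-3}$ coefficients of $\alpha$ and $\alpha'$.

**Step 3: the harmonics separate.** Consider polynomials in $\ln x$ whose coefficients are meromorphic at $x=0$, and let $\mathbb F$ be their field of fractions. It is closed under $\partial_x$. Every nonzero $R\in\mathbb F$ obeys $\partial_xR/R=O(1/x)$.

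Each component of each Taylor coefficient of $f^{7/6}(\mathbf h-\mathbf h')$ is an $\mathbb F$-linear combination of ten exponentials $e^{i\Phi_j}$. Their phases are $\Psi+k\alpha$ and $\Psi'+k\alpha'$, evaluated at $t=0$.

Take a linear relation $\sum_jR_je^{i\Phi_j}=0$ involving a minimal set of these exponentials. Dividing by its first term and differentiating gives a shorter relation, whose coefficients must all vanish. Therefore
$$i\,\partial_x(\Phi_j-\Phi_1)=-\frac{\partial_x(R_j/R_1)}{R_j/R_1}=O(1/x).$$
By Step 2, the left side is of order $x^{-4}$ if the two phases have different $k$. So a minimal relation involves only one value of $k$. Every linear relation is a combination of minimal ones, and hence
$$\mathbf u_kG_ke^{i(\Psi+k\alpha)}\equiv\mathbf u_k'G_k'e^{i(\Psi'+k\alpha')},\qquad k=0,\dots,4.\tag{12}$$
This holds for small $f$, and so on $(0,f_1]$ by analyticity.

**Step 4: the leading harmonic.** Take $k=0$ and a component of $\mathbf u_0$ that is nonzero at $t=0$. Divide (12) by its value at $f_1$, where the phases vanish. Taking arguments and moduli gives
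$$\Psi\equiv\Psi',\qquad G_0(f)/G_0(f_1)\equiv G_0'(f)/G_0'(f_1).$$
The map from $(\mathcal M_c,\eta)$ to the pair (11) has nonzero Jacobian. The first relation therefore gives $\mathcal M_c\equiv\mathcal M_c'$ and $\eta\equiv\eta'$, and so $v\equiv v'$. Next, (3) gives
$$G_0=1+\big[\mathcal A_2(\eta)-\tfrac12\sigma^2\big]v^2+O(v^3).\tag{13}$$
Letting $f\to0$ in the second relation yields $G_0(f_1)\equiv G_0'(f_1)$. Thus $\mathbf u_0\equiv\mathbf u_0'$ and $G_0\equiv G_0'$. The $v^2$ term of (13) then gives $\sigma^2\equiv\sigma'^2$.

**Step 5: the other harmonics.** Let $u$ and $u'$ be corresponding components of $\mathbf u_k$ and $\mathbf u_k'$. At $f_1$, equation (12) reads $uG_k(f_1)\equiv u'G_k'(f_1)$. If $u\equiv0$, then $u'\equiv0$.

Otherwise $u$ has some order $j<n$ in $t$. Cancel $uG_k(f_1)$ from (12) and take moduli. This shows that $G_k(f)/G_k(f_1)$ agrees with its primed version modulo $t^{n-j}$. Dividing by $(v/2)^k$ and letting $f\to0$ gives $G_k(f_1)=G_k'(f_1)$ modulo $t^{n-j}$. As $u=O(t^j)$, we again have $u\equiv u'$.

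Every difference in $W$ is therefore $O(t^n)$. ∎

**Proof of the Theorem: upper bounds.** Suppose that $\|h'-h\|\le\kappa$. By (9) and the Lemma, every difference in (10) is $O(\delta)$. In particular,
$$|\ln(d_L'/d_L)|\lesssim\delta+|a'-1|.$$
All the claimed bounds are at least $\delta$, so it suffices to bound $a'-1$.

The two numbers $ac^4=|p_0+m_0|/2$ and $as^4=|p_0-m_0|/2$ are fixed to $O(\delta/\varepsilon)$. Their square roots add up to $\sqrt a$. For the true source, each square root is at least $c^2s^2=w^2/4$. Now use
$$|\sqrt{X'}-\sqrt X|\le\min\big\{|X'-X|/\sqrt X,\ |X'-X|^{1/2}\big\}.$$
Together with $\Delta\le\ln K$, this gives $\Delta\lesssim D_0$ in all three cases.

For (ii), we use only $h_+$. Put $P_k=|p_k|$ and $B=2c^4s^4\cos4\psi$. Equation (2) gives
$$P_0^2=a^2(c^8+s^8+B),\quad P_1^2=a^2(c^6s^2+c^2s^6-B),\quad P_2^2=a^2(2c^4s^4+B).$$
It follows that
$$a^2=P_0^2+4P_1^2+3P_2^2,\tag{14}$$
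$$P_1^2+P_2^2=\tfrac14a^2w^2,\qquad P_2\le\tfrac12aw^2=2(P_1^2+P_2^2)/a.\tag{15}$$
The sum rule (14), a form of the unitarity of the rotation matrices, gives the amplitude without reference to the orientation.

For $K_2$ large, $\sigma'^2/\sigma^2=1+O(\delta/\sigma^2)$ lies in $[1/2,2]$. The Lemma gives $\sigma'^kP_k'=\sigma^kP_k+O(\delta)$, while (15) gives $P_1\le w/2$ and $P_2\le w^2/2$. Hence
$$|P_0'-P_0|\lesssim\delta,\qquad|P_1'-P_1|\lesssim\frac{\delta(\sigma+w)}{\sigma^2},\qquad|P_2'-P_2|\lesssim\frac{\delta}{\sigma^2}.\tag{16}$$
In particular, $P_1'\lesssim\sigma+w$.

We also have $P_2'\lesssim(\sigma+w)^2$. Indeed, if $P_2'\le a'/4$, then (15) for the trial source gives $P_2'\le4P_1'^2/a'$. If $P_2'>a'/4$, then (16) with $K_2$ large forces $P_2\gtrsim1$. In that case $w\gtrsim1$, and the claim follows from $P_2'\le a'/2$.

Subtracting the sum rules for the two sources now gives
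$$|a'^2-1|\lesssim\sum_{k=0}^2(P_k'+P_k)\,|P_k'-P_k|\lesssim\delta\,\frac{(\sigma+w)^2}{\sigma^2},$$
which is the upper bound in (7).

For the rest of the proof we may assume $\theta\le\pi/2$ for the true source. This is because the map $(\theta,\psi,\phi_{JL})\to(\pi-\theta,-\psi,\phi_{JL}+\pi)$ only reverses the sign of $h_\times$.

For (iv), put $Q_k=|p_k+m_k|/2=ac^{4-k}s^k$. Since $\varepsilon\ge\nu$ and $Z'=Z$, the Lemma fixes $Q_0$ to $O(\delta)$ and $Q_1$ to $O(\delta/\sigma)$. We have $Q_0\ge1/4$ and $Q_1\le w/2$. We may take $\delta$ small, since otherwise the bound is trivial. The identity $\sqrt a=Q_0^{1/2}+Q_1^2Q_0^{-3/2}$ then gives
$$|a'-1|\lesssim\delta+(w+\delta/\sigma)\,\delta/\sigma\lesssim\delta(1+w/\sigma),$$
where the last step uses $\sigma^2\ge\delta$.

**Proof of the Theorem: lower bounds.** Changing only the distance, so that $a'=1-\delta/2$, shows that $\Delta\gtrsim\delta$ in every case. If $\cos\theta\le\nu/2$, then $\varepsilon\ge\nu/2$ and $D_0\lesssim\delta$, so nothing more is needed.

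Otherwise put $\tau=\tan(\theta/2)$ and $T=\tau^2$. Then $T\asymp w^2$, and $T$ is bounded away from 1. With $\zeta=e^{-4i\psi}$, equation (2) becomes
$$p_k,\ m_k=p_0\,\frac{\tau^k\pm(-1)^k\zeta\tau^{4-k}}{1+\zeta T^2},\qquad a=|p_0|\,\frac{(1+T)^2}{|1+\zeta T^2|}.\tag{17}$$
We keep $\lambda$ and $\psi$ fixed and increase $T$ to $T'=T+y$, with $y>0$ small. By (W1),
$$\|\mathbf h'-\mathbf h\|_2\lesssim|\sigma'^2-\sigma^2|+\sum_k|\mathbf u_k'-\mathbf u_k|.\tag{18}$$

Choose $a'$ and $\phi'$ so that $p_0'=p_0$. Choose the spin so that $Z'p_1'=Zp_1$, namely
$$Z'=Z\,\frac{\tau}{\tau'}\,\frac{(1-\zeta T)(1+\zeta T'^2)}{(1-\zeta T')(1+\zeta T^2)}.\tag{19}$$
At fixed $p_0$,
$$\frac{d\ln a}{dT}\ge\frac2{1+T}-\frac{2T}{1+T^2}=\frac{2(1-T)}{(1+T)(1+T^2)}\gtrsim1 .$$
The derivative is also bounded above, so $|\ln(d_L'/d_L)|\asymp y$. Moreover $\sigma'\le\sigma[1+O(y)]$. The trial source is therefore admissible for small $y$.

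Put $r=y/(T+y)$, so that $y\le r\le1$. Equation (19) gives $Z'=Z[1+O(r)]$ and $Z'\tau'=Z\tau[1+O(y)]$. The terms in (18) are bounded as follows.

- The spin term obeys $|\sigma'^2-\sigma^2|\lesssim\sigma^2r$.
- Since $m_0=p_0(1-\zeta T^2)/(1+\zeta T^2)$, we have $|\mathbf u_0'-\mathbf u_0|\lesssim\varepsilon y(T+y)$.
- Since $m_1=p_1(1+\zeta T)/(1-\zeta T)$, we have $|\mathbf u_1'-\mathbf u_1|\lesssim\varepsilon\sigma\tau y\le\sigma^2r+\varepsilon Ty$.
- For $k\ge2$, each monomial in $\mathbf u_k$ has the form $(Z\tau)^jZ^{k-j}$ with $0\le j\le k$. Hence $|\mathbf u_k'-\mathbf u_k|\lesssim\sigma^kr\lesssim\sigma^2r$.

Combining these with (9),
$$\frac{\|h'-h\|}{\rho}\lesssim\frac{\sigma^2y}{T+y}+\varepsilon y(T+y).\tag{20}$$

Let $\xi$ be a sufficiently small constant. For $w,\sigma>0$, take $y=\xi\min\{D_0,\delta w^2/\sigma^2\}$. The right side of (20) is then $O(\xi\delta)$, so $\|h'-h\|\le\kappa$. Together with $\Delta\gtrsim\delta$, which covers $w=0$, this proves the lower bound in (7) for every $\sigma>0$.

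If $\sigma^2\le K_1\delta$, the first term of (20) is at most $K_1\delta$ for every $y$. For $K_1$ small we may then take $y=\xi D_0$, which proves (iii). It also proves (i), because $Z=0$ gives $Z'=0$.

For (iv), keep $Z$, $\phi$ and $ac^4$ fixed instead. Then $\ln a'=2\ln[(1+T')/(1+T)]\asymp y$. For $\tau>0$ we have $\tau'-\tau\le y/\tau$, and (18) gives
$$\|h'-h\|/\rho\lesssim y(T+y)+\sigma y/\tau .$$
Since $\varepsilon\ge\nu$, the choice $y=\xi\min\{D_0,\delta\tau/\sigma\}$ is allowed. With $\Delta\gtrsim\delta$, this completes the proof. ∎

**An explicit coefficient.** The constants in the upper bounds come from a compactness argument and are not explicit. We can compute one in the Fisher approximation for a long inspiral, under three further idealizations:

- Cross terms between different harmonics are dropped, as in O'Shaughnessy et al. (2015).
- The masses and aligned spins are known, and $\mathcal A$ does not depend on $\sigma$.
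- The detectors share one noise-curve shape.

The in-plane spin and all orientation and phase angles remain free. Let $\rho_k$ be the SNR of harmonic $k$ in $h_+$. Define
$$\gamma_k(f)=(k-2+2\cos\beta)\cos\beta,\qquad(\omega_0,\omega_1,\omega_2)=(P_0^2,4P_1^2,3P_2^2)/a^2 .$$
Let $\bar\gamma_k$ and $V_k$ be the mean and variance of $\gamma_k$ over frequency, weighted by $d\rho_k^2/df$.

**Proposition.** *Under these idealizations, for the precession (4) with $\sigma>0$, the marginalized Fisher variance obeys*
$${\rm Var}(\ln d_L)\le\sum_{k=0}^2\frac{\omega_k^2}{\rho_k^2}+\frac{\big(\sum_{k=0}^2\omega_k\bar\gamma_k\big)^2}{\sum_{k=0}^2\rho_k^2V_k}\tag{21}$$
*for every $\varepsilon$. Terms with $P_k=0$ are omitted.*

*Proof.* Equation (4) gives $\partial\ln\tan(\beta/2)/\partial\ln\sigma=\cos\beta$. The logarithmic amplitude of harmonic $k$ therefore varies by $d\ln P_k+\gamma_k\,d\ln\sigma$.

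In the Fisher quadratic form $\Gamma$, discard the non-negative contributions of the phases, of $h_\times$ and of $k=3,4$. With $X_k=d\ln P_k+\bar\gamma_k\,d\ln\sigma$, this leaves
$$\Gamma\ge\sum_k\rho_k^2X_k^2+(d\ln\sigma)^2\sum_k\rho_k^2V_k .$$
The sum rule (14) gives
$$-d\ln d_L=\sum_k\omega_kX_k-d\ln\sigma\sum_k\omega_k\bar\gamma_k .$$
The marginalized variance is the supremum of $(d\ln d_L)^2/\Gamma$, so the Cauchy–Schwarz inequality gives (21). ∎

Now let $\theta$ and $\beta$ be small. Write $\rho_+$ for the SNR in $h_+$ and $\langle\cdot\rangle$ for the average weighted by $d\rho_+^2/df$. To leading order, $P_1=a\theta/2$, $P_2=a\theta^2|\cos2\psi|/2$, $\gamma_0=-\beta^2$ and $\gamma_1=1$. To this order, (21) becomes
$$\rho_+^2\,{\rm Var}(\ln d_L)\le1+\frac{\theta^2}{\langle\beta^2\rangle}+\frac{\theta^4\cos^22\psi}{\langle\beta^4\rangle}+\frac{(\theta^2-\langle\beta^2\rangle)^2}{\langle\beta^4\rangle-\langle\beta^2\rangle^2}.\tag{22}$$
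The last term is the cost of the unknown spin magnitude. It is finite because the precession cone widens during the inspiral.

For example, take white noise over one decade in frequency, with $\mathcal A=1$ and $\sigma_\parallel=0$. The weight is $f^{-7/3}$ and $\beta^2\propto f^{2/3}$, so
$$\frac{\langle\beta^2\rangle^2}{\langle\beta^4\rangle}=\frac{3(1-10^{-2/3})}{(1+10^{-2/3})\ln10}=0.841.$$
The right side of (22) is convex in $\theta^2$. It equals 6.29 at $\theta=0$ and is at most 2.85 at $\theta^2=\langle\beta^2\rangle$. For all $\theta^2\le\langle\beta^2\rangle$, the fractional distance error is then at most $2.51/\rho_+$.

## 3 Discussion and Conclusion

We have determined how much precession improves a dark-siren distance when the spins must be inferred from the same signal. Take $\kappa=1$ and $\rho\sigma^2\ge K_2$. If $\sin\theta\lesssim\sigma$, equation (7) gives $\Delta_{\rm free}\asymp1/\rho$, the same order as when every other parameter is known. If also $\sin^4\theta\lesssim1/(\varepsilon\rho)$, the gain over a non-precessing source is
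$$\frac{\Delta_{\rm np}}{\Delta_{\rm free}}\asymp\min\big\{\rho,\sqrt{\rho/\varepsilon}\big\}.\tag{23}$$
No source covered by the theorem has a gain of larger order. The improvement that Yun et al. (2023) found with fixed spins thus persists with unknown spins, and has no ceiling as the SNR grows.

The gain is largest where the modulation is weakest. At $\theta=0$ the harmonics $k=1,2,3$ vanish, and so does the precession SNR of Fairhurst et al. (2020). The leading harmonic still measures $\sigma^2$ through (13). Once the spin is known to be nonzero, the absence of modulation bounds the inclination.

To illustrate the size of the gain, take a face-on non-precessing source and a common noise-curve shape. Choose a trial source with $a'c'^4=1+l$, $a's'^4=l$ and $e^{4i\psi'}=-1$. With a suitable phase it has $p_0'=p_0$ and $|m_0'-m_0|=2l$. Setting $l=1/(2\varepsilon\rho_+)$ gives
$$\Delta_{\rm np}\ge2\,{\rm arsinh}\big[(2\varepsilon\rho_+)^{-1/2}\big],$$
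provided this lies within the distance prior. The table compares this bound, for $\varepsilon=0.3$, with the idealized example following (22).

| $\rho_+$ | No precession, at least | Precession, in-plane spin free, at most | Ratio |
|---|---|---|---|
| 180 | 19 per cent | 1.4 per cent | 13.8 |
| 1000 | 8.1 per cent | 0.26 per cent | 32.5 |

The non-precessing interval is mostly one-sided, so the ratio of full widths is about half as large. The Fisher values require $\rho_+\langle\beta^2\rangle\gg1$ and resolved harmonics. They are not forecasts for heavy, high-redshift binaries.

Equations (7) and (8) also show when spins may be fixed in a forecast for a two-polarization network. If $\sin\theta\lesssim\sigma$, doing so changes only a constant. Otherwise it can understate the error by a factor of order $\sin\theta/\sigma$. At high SNR and small inclination, a large gain requires $\sigma\gg\sin^2\theta$ with free spins, but only $\sigma\gg\sin^3\theta$ with fixed spins. Between these scales, the gain in a fixed-spin analysis is spurious.

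For a given sky area and cosmology, the number of candidate hosts is proportional to the length of a narrow distance interval. It therefore falls by the same order as $\Delta$. Once the host is identified, $d_L\propto1/H_0$ at fixed density parameters, so $\Delta$ is the detector-noise error on $\ln H_0$ from that event.

A gain remains after averaging over orientation. For $\varepsilon\ge\nu$, put $\mu=1-|\cos\theta|$. The isotropic mean of $\Delta_{\rm np}^2$ is of order
$$\int_0^1\min\{\delta^2/\mu^2,\delta\}\,d\mu\asymp\delta^{3/2}.$$
At fixed $\sigma>0$, precession thus improves the root-mean-square single-event error from order $\rho^{-3/4}$ to order $\rho^{-1}$. Other errors can dominate a population analysis, as Hoy & Leyde (2025) found for the mass-spectrum method.

The theorem is unchanged if the sky position is uncertain by $O(\delta)$, since moving a trial source to the true position then changes its signal by $O(\kappa)$. It does not cover widely separated sky modes, lensing or calibration errors. We have not proved the upper bounds for unequal-mass binaries with two independently precessing spins. Like Yun et al. (2023), we omit higher multipoles, which give a separate measure of the inclination (Borhanian et al. 2020). All gains above are relative to the quadrupole baseline.

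## Data Availability

No data were generated or analysed. All numerical values follow from the displayed formulae.
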